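\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{$\ell$-Domination by $I$ or $\R$ via Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a continuous linear map of $C_p([0,1])$ onto $C_p(X)$ if and only if $X$ is compact, metrizable and strongly countable dimensional. Gartside and Feng obtained such maps for compacta of finite fd-height. We give a short, direct proof of their theorem which also removes that restriction. The spaces $\ell$-dominated by the reals are characterized as well.
\end{abstract}

\section{Introduction}

All spaces are Tychonoff, $I=[0,1]$ and $\N=\{1,2,\dots\}$. We write $C_p(X)$ for the space $C(X)$ of continuous real functions on $X$ under pointwise convergence, and $\|\cdot\|$ for the supremum norm. When $C_p(X)$ is a continuous linear image of $C_p(Y)$, one says that $Y$ \emph{$\ell$-dominates} $X$. A space is \emph{strongly countable dimensional} if countably many closed finite dimensional sets cover it.

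Leiderman, Morris and Pestov \cite{LMP} deduced from Kolmogorov's superposition theorem that $I$ $\ell$-dominates every finite dimensional metrizable compactum. Gartside and Feng \cite{GF} extended this to compacta of finite fd-height (defined below). G\'orak, Krupski and Marciszewski \cite{GKM} reached all strongly countable dimensional metrizable compacta, but with uniformly continuous maps in place of linear ones. We prove the following.

\begin{thm}\label{main1} \

(a) $I$ $\ell$-dominates every compact, metrizable, strongly countable dimensional space.

(b) Every space $\ell$-dominated by $I$ is compact, metrizable and strongly countable dimensional.
\end{thm}

There is a companion result for the line. A space is \emph{submetrizable} if it admits a continuous metric. It is $k_\omega$ if it has compact subsets $K_1\subseteq K_2\subseteq\cdots$ such that every compact set lies in some $K_n$, and every set meeting each $K_n$ in a closed set is closed.

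\begin{thm}\label{main2} \

(a) $\R$ $\ell$-dominates every submetrizable, strongly countable dimensional $k_\omega$ space.

(b) Every space $\ell$-dominated by $\R$ is submetrizable, strongly countable dimensional and $k_\omega$.
\end{thm}

To compare these statements with \cite{GF}, take a metrizable compactum, delete all its finite dimensional open subsets, and repeat on what is left, intersecting at limit stages. The \emph{fd-height} is the number of steps needed to reach the empty set. Each deleted layer is a countable union of finite dimensional compacta, so countable fd-height implies strong countable dimensionality. The converse holds too: by Baire's theorem each step deletes something until nothing is left, and a strictly decreasing transfinite sequence of closed sets is countable.

Thus Theorems~\ref{main1} and~\ref{main2} contain Theorems~1 and~2 of \cite{GF}, whose parts (a) assume finite fd-height. Theorem~\ref{main1}(a) answers Question~(1) of \cite{GF} positively. It answers Question~(2) negatively, because the one-point compactification of a sum of compacta of fd-heights $1,2,3,\dots$ is strongly countable dimensional and has infinite fd-height.

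Section~\ref{secI} proves Theorem~\ref{main1}(a). The proof in \cite{GF} starts from a quantitative superposition theorem and proceeds by induction on fd-height, using extension operators and partitions of unity; its constants grow with the height. Here no superposition theorem is assumed, and fd-height plays no role. One averaging operator from $C(I)$ onto the continuous functions on the Hilbert cube serves all the compacta at once. We replace each factor of the cube by a star and average over the rotations of the stars. Rotations fix the centre of a star, so at a point with finitely many nonzero coordinates the average is a finite sum. The theorems used are those of Baire, Tietze and Menger--N\"obeling.

Several ingredients are borrowed. Staggered gaps followed by a geometric series are Kolmogorov's method \cite{Kol}, also used by Ostrand \cite{Ost}. Choosing the inner function by Baire category is due to Hedberg \cite{Hed} and Kahane \cite{Kah}. Averaging over an infinite product is familiar from work on Milutin's lemma \cite{Pel}. Lemma~\ref{embed} is an easy case of a universal space theorem of Nagata and Smirnov (see \cite{Nag,Eng}). What we add is the product of stars, which makes these ideas compatible with pointwise convergence.

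Section~\ref{secR} derives Theorem~\ref{main2}(a) by successive corrections along the $K_n$, as in \cite{LMP,GF}. Section~\ref{secP} proves the two parts (b), which are known \cite{LMP,GF}. For the dimension statement we replace the usual stratification by size of support with the classical fact that a measure with $n$ atoms is determined, among such measures, by $2n$ moments. The compactness argument is standard (compare \cite[Section~3]{GKM}), and the $k_\omega$ argument is a shortened form of the one in \cite{GF}.

Levin \cite{Lev} showed that for finite dimensional compacta the surjection can be chosen to be open. Our proof does not address this.

\begin{qu}
Can the surjection in Theorem~\ref{main1}(a) always be chosen open?
\end{qu}

\section{Building Surjections from $C_p(I)$}\label{secI}

\subsection{Finitely Supported Sequences and Stars}

Let $Q=I^\N$, and let $\sigma$ be the set of points of $Q$ with only finitely many nonzero coordinates. For a metric $d$ we put $d(x,\emptyset)=1$.

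\begin{lem}\label{embed}
If a metrizable space $X$ is the union of finite dimensional compact sets $F_1,F_2,\dots$, then there is a continuous injection $e:X\to\sigma$.
\end{lem}

\begin{proof}
By the Menger--N\"obeling theorem, $F_n$ embeds in a finite dimensional cube $I^{r_n}$. By Tietze's theorem the embedding extends to a continuous $h_n:X\to I^{r_n}$. Take a compatible metric $d\le1$, put $u_n(x)=d(x,F_1\cup\dots\cup F_{n-1})$, and let
\[ e=(u_1,\ u_1h_1,\ u_2,\ u_2h_2,\ \dots). \]
If $n$ is least with $x\in F_n$, then $u_k(x)>0$ exactly when $k\le n$. So $e(x)\in\sigma$, and from $e(x)$ we recover $n$, then $h_n(x)$, then $x$.
\end{proof}

Let $G_n\subseteq\C$ be the group of $4^n$-th roots of unity, and let $S_n=\{\zeta t:\zeta\in G_n,\ t\in I\}$, a star with $4^n$ legs. Give $G=\prod_nG_n$ the product $P$ of the uniform probability measures. Give the compact space $S=\prod_nS_n$ the compatible metric $\sup_n|z_n-w_n|/n$. For $\omega\in G$, $x\in Q$ and $z\in S$ write
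\[ \omega x=(\omega_nx_n)_n\in S, \qquad |z|=(|z_n|)_n\in Q. \]
Note that $|\omega x|=x$.

\begin{lem}\label{cut}
For each $N\in\N$ there is a finite family $\mathcal A_N$ of pairwise disjoint nonempty closed subsets of $S$, each of diameter at most $2/N$, such that
\[ P\{\omega:\omega x\notin\textstyle\bigcup\mathcal A_N\}\le1/3 \quad\text{for every }x\in Q. \]
\end{lem}

\begin{proof}
Let $n\le N$. Divide $I$ into $N4^n$ equal intervals and assign them, without their endpoints, to the $4^n$ elements of $G_n$ in cyclic order. Delete $\zeta J$ from $S_n$ whenever $J$ is assigned to $\zeta$. The remaining compact set $R_n$ has finitely many components, each of diameter at most $2/N$ in $\C$. For each $t\in I$, at most one $\zeta\in G_n$ has $\zeta t\notin R_n$.

Let $\mathcal A_N$ consist of the sets $C_1\times\dots\times C_N\times\prod_{n>N}S_n$, where $C_n$ is a component of $R_n$. These are disjoint and closed, and have diameter at most $2/N$. The point $\omega x$ misses them all only if $\omega_nx_n\notin R_n$ for some $n\le N$. This has probability at most $\sum_n4^{-n}=1/3$.
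\end{proof}

\subsection{One Linear Map for All the Compacta}

Say that $\phi\in C(S)$ \emph{separates} $\mathcal A_N$ if the compact sets $\phi(A)$, for $A\in\mathcal A_N$, are pairwise disjoint.

\begin{lem}\label{sep}
Some continuous $\phi:S\to I$ separates $\mathcal A_N$ for infinitely many $N$.
\end{lem}

\begin{proof}
Let $U_k$ be the set of functions in the Banach space $C(S)$ that separate $\mathcal A_N$ for some $N\ge k$. It is open, because disjoint compact sets are at positive distance.

It is also dense. Given $\psi\in C(S)$ and $\epsilon>0$, take $N\ge k$ so large that $\psi$ varies by at most $\epsilon$ on each $A\in\mathcal A_N$. The reals $t$ with $|t-\psi|\le\epsilon$ on $A$ form a nondegenerate interval, so we can pick one, $t_A$, for each $A$ with all the $t_A$ distinct. Tietze's theorem gives $h\in C(S)$ with $\|h\|\le\epsilon$ and $h=t_A-\psi$ on each $A$. Then $\psi+h\in U_k$.

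By Baire's theorem there is a $\phi\in\bigcap_kU_k$. An invertible affine change of values puts its range in $I$.
\end{proof}

Fix such a $\phi$. For $g\in C(I)$ and $x\in Q$ define
\[ Tg(x)=\int_G g(\phi(\omega x))\,dP(\omega). \]

\begin{thm}\label{key}
$T$ is a linear map of $C(I)$ onto $C(Q)$. For each $x\in\sigma$, the functional $g\mapsto Tg(x)$ is continuous on $C_p(I)$.
\end{thm}

\begin{proof}
The integrand is uniformly continuous on $G\times Q$, so $Tg\in C(Q)$. Clearly $T$ is linear and $\|Tg\|\le\|g\|$. If $x\in\sigma$, then $\omega x$ takes only finitely many values, so $g\mapsto Tg(x)$ is a finite linear combination of point evaluations.

For surjectivity, we claim that for each $f\in C(Q)$ there is a $g\in C(I)$ with
\[ \|g\|\le\|f\| \quad\text{and}\quad \|f-Tg\|\le\tfrac34\|f\|. \]
We may assume $\|f\|=1$. Choose $N$ such that $\phi$ separates $\mathcal A_N$ and the uniformly continuous function $z\mapsto f(|z|)$ varies by at most $1/12$ on each $A\in\mathcal A_N$. Pick points $z_A\in A$. By Tietze's theorem there is a $g\in C(I)$ with $\|g\|\le1$ and with constant value $f(|z_A|)$ on each $\phi(A)$.

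Fix $x\in Q$. The difference $|f(x)-g(\phi(\omega x))|$ never exceeds $2$. If $\omega x\in A\in\mathcal A_N$, it equals $\bigl|f(|\omega x|)-f(|z_A|)\bigr|\le1/12$. Integrating, and using Lemma~\ref{cut}, we get
\[ |f(x)-Tg(x)|\le\tfrac1{12}+2\cdot\tfrac13=\tfrac34, \]
which proves the claim.

Now put $f_0=f$. Given $f_k$, let $g_k$ be supplied by the claim, and put $f_{k+1}=f_k-Tg_k$. Then $\|g_k\|\le\|f_k\|\le(3/4)^k\|f\|$. Hence $g=\sum_{k\ge0}g_k$ converges uniformly, and $Tg=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(a)]
Let $K$ be compact, metrizable and strongly countable dimensional. By Lemma~\ref{embed} we may assume $K\subseteq\sigma$. By Theorem~\ref{key}, the linear map $g\mapsto (Tg)\restriction K$ is continuous from $C_p(I)$ to $C_p(K)$. It is onto, because $T$ is onto and every member of $C(K)$ extends continuously to $Q$.
\end{proof}

This map has norm at most $1$, and the proof gives each $f$ a preimage of norm at most $4\|f\|$. In the terminology of \cite{GF} it is $4$-good. The constant obtained there for fd-height $k$ is $8^k$.

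\section{Building Surjections from $C_p(\R)$}\label{secR}

We use one copy of $T$ for each member of a $k_\omega$ sequence.

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Let $X$ be as in the statement, let $(K_n)_n$ witness that it is $k_\omega$, and put $K_0=\emptyset$. Let $d\le1$ be a continuous metric on $X$. On compact sets $d$ induces the given topology, so $(X,d)$ is a countable union of finite dimensional compacta. Lemma~\ref{embed} gives a continuous injection $e:X\to\sigma$. Put $v_n(x)=d(x,K_{n-1})$ and $e_n=(v_n,v_ne):X\to\sigma$. This map takes the value $\mathbf 0$ exactly on $K_{n-1}$, and is injective elsewhere.

For $g\in C(\R)$ define $g_n\in C(I)$ by $g_n(t)=g(2n+t)$. Every sequence in $C(I)$ arises in this way. Set
\[ Lg(x)=\sum_{n=1}^\infty\bigl(Tg_n(e_n(x))-Tg_n(\mathbf 0)\bigr). \]
On $K_m$ all terms with $n>m$ vanish. So $Lg$ is continuous on each $K_m$, hence on $X$, and by Theorem~\ref{key} the linear map $L:C_p(\R)\to C_p(X)$ is continuous.

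Given $f\in C(X)$, we choose $g_1,g_2,\dots$ so that the first $n$ terms sum to $f$ on $K_n$; then $Lg=f$. Suppose $g_1,\dots,g_{n-1}$ are chosen, and let $r$ be $f$ minus the first $n-1$ terms. Then $r$ vanishes on $K_{n-1}$. Since $e_n\restriction K_n$ is a quotient map onto its image, there is a continuous function $s$ on the compact set $e_n(K_n)\cup\{\mathbf 0\}$ with $s(\mathbf 0)=0$ and $s\circ e_n=r$ on $K_n$. By Tietze's theorem and Theorem~\ref{key}, we can choose $g_n$ so that $Tg_n$ extends $s$. The $n$-th term then equals $r$ on $K_n$, as required.
\end{proof}

\section{Properties Forced by $\ell$-Domination}\label{secP}

Let $Y$ be $I$ or $\R$, and let $L:C_p(Y)\to C_p(X)$ be a continuous linear surjection. Let $M$ be the space of functionals
\[ \nu(g)=\sum_{i=1}^na_ig(t_i) \qquad (n\in\N,\ a_i\in\R,\ t_i\in Y) \]
with the topology of pointwise convergence on $C(Y)$. A continuous linear functional on $C_p(Y)$ vanishes on the common kernel of finitely many evaluations, and so belongs to $M$. In particular, $\nu_x(g)=Lg(x)$ defines an element $\nu_x$ of $M$ for each $x\in X$. The map $x\mapsto\nu_x$ is an embedding, because $Lg$ runs through all of $C(X)$ and $X$ is Tychonoff.

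\begin{lem}\label{moments}
$X$ is Lindel\"of, submetrizable and strongly countable dimensional.
\end{lem}

\begin{proof}
Let $M_n$ consist of the functionals that can be written with $n$ terms and with all $|a_i|,|t_i|\le n$. These sets are compact, being continuous images of compact sets of parameters, and they increase to $M$. The continuous map
\[ \nu\mapsto\bigl(\nu(1),\nu(t),\dots,\nu(t^{2n-1})\bigr) \]
is injective on $M_n$. Indeed, two members of $M_n$ involve at most $2n$ points, and on these points any $g$ agrees with a polynomial of degree less than $2n$. So $M_n$ embeds in $\R^{2n}$.

Thus $X$ is the union of the closed sets $\{x:\nu_x\in M_n\}$, each of which embeds in a Euclidean space. Hence $X$ is Lindel\"of and strongly countable dimensional. The countably many functions $L(t^j)$, $j\ge0$, separate its points, so it is submetrizable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(b)]
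Let $Y=I$. Pseudocompact Lindel\"of spaces are compact, and compact submetrizable spaces are metrizable. So by Lemma~\ref{moments} it suffices to show that every $h\in C(X)$ is bounded.

If not, choose points $x_k$ with $|h(x_k)|$ strictly increasing to infinity. Since $\nu_{x_k}\in M$, there is a $c_k>0$ with $|Lg(x_k)|\le c_k\|g\|$ for all $g\in C(I)$. Composing $|h|$ with a piecewise linear function gives an $f\in C(X)$ with $f(x_k)=kc_k$ for all $k$. Writing $f=Lg$, we get $k\le\|g\|$ for all $k$, which is absurd.
\end{proof}

For the line we use three classical results. Here $C_k$ denotes the compact-open topology.
\begin{itemize}
\item[(i)] If $X$ is Lindel\"of, then $C_k(X)$ is barrelled (a case of the Nachbin--Shirota theorem \cite{Nach,Shir}).
\item[(ii)] A continuous linear map of a Fr\'echet space onto a Hausdorff barrelled space is open \cite[IV.8]{Sch}.
\item[(iii)] If $C_k(X)$ is a Fr\'echet space, then $X$ is $k_\omega$ \cite{War}.
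\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Let $Y=\R$. By Lemma~\ref{moments}, only the $k_\omega$ property remains. For compact $K\subseteq X$, the functionals $\nu_x$ with $x\in K$ are pointwise bounded on the Fr\'echet space $C_k(\R)$. By the Banach--Steinhaus theorem they are equicontinuous. So $L:C_k(\R)\to C_k(X)$ is continuous, and by (i) and (ii) it is open. Hence $C_k(X)$ is a Fr\'echet space, and (iii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Eng} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{GF} P. Gartside and Z. Feng, Spaces $\ell$-dominated by $I$ or $\R$, \emph{Topology Appl.} 219 (2017), 1--8; arXiv:1510.05589.

\bibitem{GKM} R. G\'orak, M. Krupski and W. Marciszewski, On uniformly continuous maps between function spaces, \emph{Fund. Math.} 246 (2019), 257--274.

\bibitem{Hed} T. Hedberg, The Kolmogorov superposition theorem, appendix to H. S. Shapiro, \emph{Topics in Approximation Theory}, Lecture Notes in Math. 187, Springer, 1971.

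\bibitem{Kah} J.-P. Kahane, Sur le th\'eor\`eme de superposition de Kolmogorov, \emph{J. Approx. Theory} 13 (1975), 229--234.

\bibitem{Kol} A. N. Kolmogorov, On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition, \emph{Dokl. Akad. Nauk SSSR} 114 (1957), 953--956.

\bibitem{LMP} A. Leiderman, S. A. Morris and V. Pestov, The free abelian topological group and the free locally convex space on the unit interval, \emph{J. London Math. Soc.} 56 (1997), 529--538.

\bibitem{Lev} M. Levin, A property of $C_p[0,1]$, \emph{Trans. Amer. Math. Soc.} 363 (2011), 2295--2304.

\bibitem{Nach} L. Nachbin, Topological vector spaces of continuous functions, \emph{Proc. Nat. Acad. Sci. USA} 40 (1954), 471--474.

\bibitem{Nag} J. Nagata, On the countable sum of zero-dimensional metric spaces, \emph{Fund. Math.} 48 (1959/60), 1--14.

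\bibitem{Ost} P. A. Ostrand, Dimension of metric spaces and Hilbert's problem 13, \emph{Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{Pel} A. Pe{\l}czy\'nski, Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions, \emph{Dissertationes Math.} 58 (1968).

\bibitem{Sch} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem{Shir} T. Shirota, On locally convex vector spaces of continuous functions, \emph{Proc. Japan Acad.} 30 (1954), 294--298.

\bibitem{War} S. Warner, The topology of compact convergence on continuous function spaces, \emph{Duke Math. J.} 25 (1958), 265--282.

\end{thebibliography}

\end{document}
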